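\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\N}{\mathcal{N}}
\newcommand{\Fam}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\Ccod}[1]{\mathcal{C}_{\mathrm{cod}}\!\left(#1\right)}

\title{Network Coding for Computing the Maximum:\\ Tree Packing Is Worst-Case Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One receiver in a directed acyclic network must compute the maximum of the source messages with zero error. Comparing messages along trees achieves the fractional Steiner tree packing number $\Pi$, and no code exceeds the min-cut. For the sum over a finite field, network coding always closes the gap between these two bounds. We show that for the maximum it may close none of it. Given any network and any $\delta>0$, we construct a network with the same min-cut and the same $\Pi$ whose computing capacity is at most $(1+\delta)\Pi$ over every sufficiently large alphabet. The bound holds for nonlinear codes of every block length. In particular, there are networks with arbitrarily large min-cut in which the maximum cannot be computed at rate $1+\delta$, although a single tree achieves rate $1$. With $s$ sources, the min-cut can exceed the computing capacity by a factor of $\Omega(\sqrt{\log s})$.
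\end{abstract}

\section{Introduction}

In network computing, the sources of a network hold messages and one receiver wants a function of them. The computing capacity measures how many function values can be delivered per use of the network. We study this capacity for the maximum, a standard aggregate in sensor networks \cite{GK}.

Appuswamy, Franceschetti, Karamchandani, and Zeger \cite{AFKZ} introduced the model and asked how well cuts describe the capacity. For the maximum, their results place the capacity between the Steiner tree packing number and the min-cut. The two coincide when all nodes other than the receiver are sources \cite{AFKZ,FKK}. In the presence of relays they can be far apart, since their ratio is the gain of coding over routing in the reversed multicast network \cite{ACLY,AC,NY}. The sum over a finite field obeys the same two bounds and always attains the upper one \cite{KEHM,RD}. The question is therefore whether the gain of network coding survives when addition is replaced by comparison.

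Several converse results are known. For the arithmetic sum of $s$ bits, the min-cut can be loose by a factor of $(\log s)^{1-\epsilon}$ \cite[Theorem~4.7]{AFKZ}. That proof counts the values of partial sums, which become more numerous as sources are added. Partial maxima do not grow in this way. Huang, Tan, Yang, and Guang \cite{HTYG} found that the cut-set bound of \cite{AFKZ} fails for some target functions, and corrected it. Guang, Yeung, Yang, and Li \cite{GYYL} strengthened the corrected bound. They also showed that no single code attains it for the binary maximum in the reverse butterfly network, which does not exclude codes that approach it. Guang and Zhang \cite{GZ} used the arithmetic sum to show that the strengthened bound is not always the capacity. For the maximum, the bounds of \cite{HTYG,GYYL} do not improve on the min-cut (see Remark~\ref{rem:later}).

We prove a converse for the maximum that meets the tree packing bound. To our knowledge, no unbounded gap to the min-cut was known for this function. The results are listed in Section~\ref{sec:contrib}, following the definitions.

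\subsection{Network model and definitions}

We use the model of \cite{AFKZ}. A \textit{network} $\N$ is a finite directed acyclic multigraph with $s$ sources and a receiver $\rho$ that is reachable from every node. The alphabet is $\{0,\dots,q-1\}$, and $f_q$ denotes the maximum of $s$ symbols. We write $[m]=\{1,\dots,m\}$. Logarithms are to base $2$ unless indicated.

\begin{definition}
In a $(k,n)$ \textit{network code}, each source holds $k$ symbols. Each edge carries $n$ symbols, which are an arbitrary function of what its tail holds or receives. The $j$-th symbols of all sources form \textit{column} $j$. The code is a \textit{solution} for a target function $f$ if, for all source messages, the receiver can determine the value of $f$ on every column. The \textit{computing capacity} $\Ccod{\N,f}$ is the supremum of $k/n$ over all solutions.
\end{definition}

\begin{definition}
A \textit{cut} is a set of edges whose removal disconnects at least one source from $\rho$. The least size of a cut is denoted by $h(\N)$. A \textit{Steiner tree} is a minimal subgraph in which every source has a path to $\rho$. The \textit{Steiner tree packing number} $\Pi(\N)$ is the largest total weight that can be placed on Steiner trees, with nonnegative weights, so that the trees through any edge have weight at most $1$.
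\end{definition}

The maximum is symmetric, divisible, and $1$-bounded in the terminology of \cite{AFKZ}. Its footprint size is $q$ for every nonempty set of sources, so the quantity min-cut$(\N,f_q)$ of \cite{AFKZ} equals $h(\N)$. We call $h(\N)$ the \textit{min-cut}.

\subsection{A class of networks}

\begin{definition}
An \textit{upper family} on $[m]$ is a nonempty collection $\Fam$ of nonempty subsets of $[m]$ that is closed under taking supersets. A \textit{transversal} is a subset of $[m]$ that meets every member of $\Fam$. Let $h(\Fam)$ be the least size of a member. Let $\Pi(\Fam)$ be the largest total weight that can be placed on transversals, with nonnegative weights, so that those containing any given $i\in[m]$ have weight at most $1$.
\end{definition}

\begin{definition}
Fix an upper family $\Fam$ on $[m]$ and positive integers $K,L$. A \textit{block} of level $0$, also called a \textit{leaf}, consists of one source of \textit{type} $S$ for each $S\in\Fam$. For $1\le i\le m$, a block of level $i$ consists of $K$ disjoint \textit{groups} of level $i$. Each group consists of the following:
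\begin{itemize}
\item[(i)] $L$ disjoint blocks of level $i-1$, called its \textit{children};
\item[(ii)] for each child, a \textit{collector} node, with one in-edge from every source in that child whose type contains $i$;
\item[(iii)] a \textit{hub} node, with one in-edge from each of the $L$ collectors and one out-edge to $\rho$.
\end{itemize}
The edges in (ii) and (iii) are said to have level $i$. The \textit{tower network} $\N(\Fam,K,L)$ is one block of level $m$ together with $\rho$.
\end{definition}

A tower network has $|\Fam|(KL)^m$ sources. The nesting only specifies which sources share relays, and every path from a source to the receiver has three edges.

\subsection{Contributions}\label{sec:contrib}

In Section~\ref{sec:bounds} we evaluate the min-cut and the packing number of tower networks. In Section~\ref{sec:main} we show that, for suitable $K$ and $L$ and large alphabets, their computing capacity for the maximum is within a factor $1+\delta$ of the packing number (Theorem~\ref{th:main}). In Section~\ref{sec:tight} we deduce that the packing number is the best possible lower bound in terms of $\Pi(\N)$ and $h(\N)$ (Theorem~\ref{th:any}). We also show that no value of the min-cut guarantees a rate above $1$ (Theorem~\ref{th:one}), and that the gap can be $\Omega(\sqrt{\log s})$ (Theorem~\ref{th:gap}). Section~\ref{sec:example} compares the sum and the maximum in an example, and Section~\ref{sec:concl} concludes. The Appendix proves three entropy lemmas.

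In all of these results the alphabet is large compared with the network. We do not settle the case of a fixed alphabet.

\section{Min-cut and Steiner bounds for the maximum}\label{sec:bounds}

For every network $\N$ and every $q\ge2$,
\begin{equation}\label{eq:known}
\Pi(\N)\le\Ccod{\N,f_q}\le h(\N).
\end{equation}
The lower bound is \cite[Theorem~3.5]{AFKZ} and is achieved by time-sharing among trees. For the upper bound, take a source separated by a smallest cut and set the messages of all other sources to $0$. The vectors on the cut must then determine the message of that source.

\begin{lemma}\label{lem:params}
If $\N=\N(\Fam,K,L)$, then $h(\N)=h(\Fam)$ and $\Pi(\N)=\Pi(\Fam)$.
\end{lemma}

\begin{proof}
A source of type $S$ has one path to $\rho$ for each $i\in S$, and these paths are edge-disjoint. This gives the first equality.

Given a transversal $T$, connect each source of type $S$ through its path of level $\min(S\cap T)$. The result is a Steiner tree whose edges all have levels in $T$. Hence $\Pi(\N)\ge\Pi(\Fam)$. Conversely, fix a leaf, and let $e_i$ be the out-edge of the collector of level $i$ that serves this leaf. For any Steiner tree, the set of $i$ such that $e_i$ is in the tree is a transversal. Hence $\Pi(\N)\le\Pi(\Fam)$.
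\end{proof}

\section{An upper bound on the computing capacity}\label{sec:main}

The next theorem shows that coding gains almost nothing over tree packing in a tower network.

\begin{theorem}\label{th:main}
Let $m\ge1$ and $0<\delta\le1$. There exist $K=O(m4^m/\delta^3)$, $L=O(m^4/\delta^8)$, and $q_0$ with the following property. If $\Fam$ is an upper family on $[m]$, $\N=\N(\Fam,K,L)$, and $q\ge q_0$, then
$$
\Pi(\N)\le\Ccod{\N,f_q}\le(1+\delta)\,\Pi(\N).
$$
\end{theorem}

The idea is as follows. Split each symbol into a head, made of its high-order bits, and a payload. Given a code, we construct random messages for which the receiver remains uncertain about the payload that goes with the largest head. A hub can forward little information about a typical child, so a good code must favor the child that holds the maximum. However, a collector can describe the heads in only about a fraction $n/k$ of the columns. In the other columns, we can arrange for a typical child to hold the maximum without the hub detecting it. In the described columns, we instead place the maximum at a source whose type avoids the level of that hub. If $k/n>\Pi$, then in a positive fraction of the columns the avoided levels do not form a transversal, and so such a source exists.

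Three ingredients are borrowed. Strings that agree up to a hidden position are standard in lower bounds for the greater-than function \cite{MNSW,Viola}. Discarding a worst set of coordinates to restore entropy on the rest follows \cite{GLMWZ}. Conditional resampling is the copy construction of \cite{ZY}.

\subsection{Parameters and experiments}

Write $\Pi=\Pi(\Fam)$, so that $1\le\Pi\le m$. By linear programming duality there are weights $y_1,\dots,y_m\ge0$ such that, with $y(T)=\sum_{i\in T}y_i$,
\begin{equation}\label{eq:dual}
y([m])=\Pi,\qquad y(T)\ge1\ \mbox{ for every transversal }T.
\end{equation}
Let $\Gamma_i=\{1\}\cup\{\min(1,y(T)):T\subseteq[i]\}$. Set
$$
c=\frac{\delta}{10},\quad \tau=\frac{c^2}{4},\quad \eta=\frac cm,\quad
K=\left\lceil\frac{3\cdot4^m}{\tau\eta}\right\rceil,\quad
D=\left\lceil\frac{12m}{c\tau\eta}\right\rceil,\quad L=D^2,
$$
and let $\epsilon_0=0$ and $\epsilon_1=(1-3c)/\Pi$.

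Let $\nu=\lfloor\log q\rfloor$, $\beta=\lfloor c\nu\rfloor$, and $b=\nu-\beta$. We use only symbols below $2^\nu$. The $b$ most significant bits of such a symbol are its \textit{head}, and the other $\beta$ bits are its \textit{payload}. Let $r=\lfloor b^{1/3}\rfloor$. The first $r^2$ bits of a head are its \textit{prefix}. Let $P$ be the set of the next $D\lfloor(b-r^2)/D\rfloor$ bit positions.

Suppose that a $(k,n)$ solution has $k/n\ge(1+\delta)\Pi$, and fix it for the rest of the section. Since $(1+\delta)(1-c)(1-4c)>1$, for large $q$ we have
\begin{equation}\label{eq:rate}
n\log q\le\frac{(1-4c)\,bk}{\Pi},\qquad \beta\ge cb.
\end{equation}

In this section and the Appendix, asymptotic notation refers to $q\to\infty$ with $m$ and $\delta$ fixed. It is uniform in $k$, $n$, the code, and all distributions considered. A random variable is \textit{small} if its entropy is $o(bk)$. Conditioning on a small variable changes any conditional entropy or mutual information by $o(bk)$. Any variable with $2^{O(k)}$ values is small, as is a position in $P$.

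For an array $Z=(Z_1,\dots,Z_k)$ of heads, the \textit{row} $Z[p]\in\{0,1\}^k$ lists their $p$-th bits. The notations $Z[<p]$, $Z[\le p]$, and $Z[>p]$ denote the corresponding lists of rows. A set of columns used as a subscript denotes restriction to those columns.

\begin{definition}
A \textit{configuration} of a block or group gives each of its leaves, in each column, a type $S\subseteq[m]$ and a symbol. If $S\in\Fam$, the source of type $S$ in that leaf receives the symbol in that column. All remaining source symbols are $0$. We write $M$ for the list of vectors that the hubs inside the block or group then send to $\rho$.
\end{definition}

\begin{definition}
A \textit{request law} of level $i$ is a distribution of a pair $(w,Z)$, where $Z$ is a uniformly distributed array of $k$ heads and $w=(w_1,\dots,w_k)$ is a list of subsets of $[m]\setminus[i]$. The \textit{request} $w$ may depend on $Z$.

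An \textit{experiment} for this law is a finite probability space that carries $(w,Z)$, a configuration, a \textit{cost vector} $\gamma\in[0,1]^k$, and a set of \textit{spoiled} columns. Column $j$ is \textit{live} if $\gamma_j<1$. In each live column the experiment also specifies one leaf as the \textit{champion}, whose payload is denoted by $Y_j$. In other columns we set $Y_j=0$.
\end{definition}

We will construct experiments with four properties, concerning order, types, uncertainty, and freshness.
\begin{itemize}
\item[(O)] The expected number of spoiled columns is $o(k)$. In an unspoiled column $j$, the champion (if there is one) has head $Z_j$, and every other leaf has a head smaller than $Z_j$.
\item[(T$_i$)] In a live column $j$, the type $S$ of the champion satisfies $S\setminus[i]=w_j$ and $y([i]\setminus S)\le\gamma_j$.
\item[(U$_i$)] For every random set $B$ of live columns, defined on any extension of the probability space,
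$$
H(Y_B\mid M,Z,B)\ge\left(1-\frac{i}{2m}\right)\beta\,\E|B|-o(bk).
$$
\item[(F$_i$)] There are a small variable $\Sigma$ and a list $R$ of bit strings, of total length $\ell$, with $H(R\mid Z)\ge\E\ell-o(bk)$. The variable $\Sigma$ determines $w$, all types, and the lengths of the strings. The symbol of any leaf in column $j$ is a function of $(\Sigma,R,Z_j)$. If its type $S$ in that column has $S\setminus[i]\ne w_j$, then the symbol is a function of $(\Sigma,R)$ alone.
\end{itemize}

\begin{proposition}\label{prop:block}
Let $q$ be sufficiently large. Every block of level $i$ has a conditional distribution of $\gamma\in\Gamma_i^k$ given $Z$, called its cost kernel, such that for uniform $Z$,
\begin{equation}\label{eq:cost}
\frac1k\sum_{j=1}^k\E\gamma_j\le\sum_{l=1}^{i}\bigl(y_l(\epsilon_1+\eta)+\eta\bigr).
\end{equation}
Moreover, for every request law of level $i$, the block has an experiment that satisfies {\rm(O)}, {\rm(T$_i$)}, {\rm(U$_i$)}, and {\rm(F$_i$)}, and in which the distribution of $\gamma$ given $(w,Z)$ is the cost kernel.
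\end{proposition}

The cost kernel does not depend on the request law. This will let higher levels choose their requests freely.

The proof is by induction on $i$. For a leaf, use in column $j$ the type $w_j$, the head $Z_j$, and an independent uniform payload. Let $\gamma=0$, spoil no column, and take $\Sigma=w$ and $R=Y$. Property (U$_0$) holds because $H(Y\mid Z,B)\ge\beta k-k$, while the payloads outside $B$ have at most $\beta(k-\E|B|)$ bits of entropy given $B$. The other properties are immediate. In the next two subsections we assume the proposition at level $i-1$ and prove it at level $i$.

\subsection{Experiments for a group}

For a group of level $i$, let $\Phi_j(x)$ be the average of $\Pr(\gamma_j<x\mid Z)$ over the cost kernels of its $L$ children. It is a function of $Z$ and is nondecreasing in $x$.

\begin{lemma}\label{lem:group}
Let $\xi\in\{0,1\}$, and consider a request law of level $i-1$ in which $\ind{i\in w_j}=\xi$ for all $j$. Every group of level $i$ has an experiment for this law, with cost vector $g\in\Gamma_{i-1}^k$, such that:
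\begin{itemize}
\item[(a)] The expected number of spoiled columns is $o(k)$. In an unspoiled column $j$, no leaf has a larger prefix than $Z_j$. If $j$ is also live, then the champion has head $Z_j$ and all other leaves have smaller heads.
\item[(b)] Properties {\rm(T$_{i-1}$)}, {\rm(U$_i$)}, and {\rm(F$_{i-1}$)} hold.
\item[(c)] There are functions $e_j(w,Z)\ge0$ with $\sum_j\E e_j\le(\epsilon_\xi+\eta/3+o(1))k$ such that
$$
\Pr(g_j<x\mid w,Z)\ge\tau\bigl(\Phi_j(x)-e_j\bigr)\quad\mbox{for all }x\le1.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Each child has an experiment for the given request law. We combine them in three steps.
\begin{enumerate}
\item Choose a child $t\in[L]$ and a position $p\in P$ uniformly and independently. Run the experiment of child $t$. Denote its variables by $w,Z,\gamma,Y,M_t$, and let $X$ be the vector that its collector sends to the hub.
\item Draw $u\in\{0,1\}^k$ as a fresh sample from the distribution of $Z[p]$ given $(X,w,Z[<p])$ in that experiment.
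\item Independently for each child $t'\ne t$, run its experiment conditioned on the request being $w$ and on the first $p$ rows of its head array $Z^{t'}$ being $(Z[<p],u)$.
\end{enumerate}
For fixed $t$ and $p$, the triple $(w,Z[<p],u)$ has the same law as $(w,Z[<p],Z[p])$. Thus Step 3 is well defined, and every child is marginally distributed as in its own experiment. We say that column $j$ is \textit{won} if $Z_j[p]=1$ and $u_j=0$. In a won column, $Z^{t'}_j<Z_j$ for all $t'\ne t$.

\medskip\noindent\textit{Uncertainty.}
Let $W$ consist of the vector sent by the hub and the lists $M_{t'}$ for $t'\ne t$. Then $(t,M_t,W)$ determines the list $M$ of the group. Given $(t,p,w,Z,u)$, the variable $W$ depends on child $t$ only through $X$. By Lemma~\ref{lem:mask} in the Appendix and \eqref{eq:rate},
$$
I(Y;W\mid M_t,Z,w,t,p,u)\le I(X;W\mid M_t,Z,w,t,p,u)\le\frac{2bk}{D}.
$$
Let $B$ be any random set of columns that are live for child $t$. The variables $w,p,u,B$ are small. Applying (U$_{i-1}$) for each value of $t$ gives
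\begin{align}
H(Y_B\mid M,Z,B)&\ge H(Y_B\mid M_t,Z,B,t)-\frac{2bk}{D}-o(bk)\notag\\
&\ge\left(1-\frac{i-1}{2m}\right)\beta\,\E|B|-\frac{2bk}{D}-o(bk).\label{eq:predrop}
\end{align}
Among all such random sets $B$, let $F$ maximize
$$
\Psi(B)=\left(1-\frac{i}{2m}\right)\beta\,\E|B|-H(Y_B\mid M,Z,B),
$$
and adjoin $F$ to the probability space. A maximizer exists by compactness. Since $\Psi(F)\ge\Psi(\emptyset)=0$, inequalities \eqref{eq:predrop} and \eqref{eq:rate} give
\begin{equation}\label{eq:drop}
\E|F|\le\frac{4mk}{cD}+o(k)\le\frac{\tau\eta k}{3}+o(k).
\end{equation}
Set $g_j=\gamma_j$ if $j$ is won and $j\notin F$, and set $g_j=1$ otherwise. In a column with $g_j<1$, the champion of the group is that of child $t$.

If $B$ is a random set of columns that are live for the group, then $B$ is disjoint from $F$ and $\Psi(F\cup B)\le\Psi(F)$. Hence
\begin{align*}
H(Y_F\mid M,Z,F)+\left(1-\frac{i}{2m}\right)\beta\,\E|B|
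&\le H(Y_{F\cup B}\mid M,Z,F\cup B)\\
&\le k+H(Y_F\mid M,Z,F)+H(Y_B\mid M,Z,B).
\end{align*}
This proves (U$_i$).

\medskip\noindent\textit{Order, types, and freshness.}
Call a column spoiled if it is spoiled in any child. All the head arrays $Z^{t'}$ have the same prefixes as $Z$, and every live column is won. Thus (a) follows from (O) for the children. Property (T$_{i-1}$) is inherited from child $t$.

For (F$_{i-1}$), let $\Sigma$ consist of $t,p,u$ and the small variables of all children. Let $R$ consist of the list $R_t$ of child $t$ and of $(Z^{t'}[>p],R_{t'})$ for $t'\ne t$. The head $Z^{t'}_j$ is a function of $(\Sigma,R,Z_j)$, so the symbols have the required dependence.

To bound the entropy, fix $t$ and $p$. Given $(Z,w,u)$, the contributions of different children to $R$ are independent. That of child $t$ has conditional entropy at least $\E\ell_t-o(bk)$. That of child $t'$ has conditional entropy
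$$
H\bigl(Z^{t'}[>p],R_{t'}\bigm|w,Z^{t'}[\le p]\bigr)\ge(b-p)k+H(R_{t'}\mid Z^{t'})-H(w),
$$
which is at least its expected length minus $o(bk)$. Summing over the children and averaging over $t$ and $p$ proves (F$_{i-1}$).

\medskip\noindent\textit{Costs.}
Let $\pi_j$ be the probability that column $j$ is won, given $t$ and the outcome of the experiment of child $t$. By Lemma~\ref{lem:win},
\begin{equation}\label{eq:seen}
\sum_j\Pr(\pi_j<\tau)\le\frac{I(Z;X\mid t)}{(1-c)\,b}+o(k).
\end{equation}
If $\xi=1$, we use $I(Z;X\mid t)\le n\log q$. By \eqref{eq:rate}, the right side of \eqref{eq:seen} is then at most $\epsilon_1k+o(k)$.

If $\xi=0$, every type $S$ that feeds the collector contains $i$, so $S\setminus[i-1]\ne w_j$ for all $j$. By (F$_{i-1}$) for child $t$, the vector $X$ is a function of $(\Sigma_t,R_t)$. For each $t$, therefore,
$$
I(Z;X)\le H(\Sigma_t,R_t)-H(R_t\mid Z)\le H(\Sigma_t)+\E\ell_t-H(R_t\mid Z)=o(bk).
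$$
In both cases the left side of \eqref{eq:seen} is at most $\epsilon_\xi k+o(k)$. Finally,
\begin{align*}
\Pr(g_j<x\mid w,Z)&\ge\E\bigl[\ind{\gamma_j<x}\,\pi_j\bigm|w,Z\bigr]-\Pr(j\in F\mid w,Z)\\
&\ge\tau\bigl(\Phi_j(x)-\Pr(\pi_j<\tau\mid w,Z)\bigr)-\Pr(j\in F\mid w,Z).
\end{align*}
Part (c) follows from \eqref{eq:drop} on taking $e_j=\Pr(\pi_j<\tau\mid w,Z)+\Pr(j\in F\mid w,Z)/\tau$.
\end{proof}

\subsection{Experiments for a block}

We now complete the induction. The groups of a block are first given requests that are hard to serve cheaply. The actual request is then served column by column, using whichever group is suitable.

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Consider a block of level $i$ with groups $a=1,\dots,K$. Write $\Phi^a_j$ for the function $\Phi_j$ of group $a$.

\medskip\noindent\textit{The cost kernel.}
Given a uniform $Z$, we generate triples $(\xi_a,w^a,g^a)$ in order of $a$. For each column $j$ and each $T\subseteq\{i,\dots,m\}$, the \textit{record} of $(j,T)$ is the least $g^a_j$ generated so far with $w^a_j=T$. It equals $1$ if there is none. Let $\omega^a_{j,\xi}$ be the largest record of $(j,T)$ just before step $a$, over all $T$ with $\ind{i\in T}=\xi$.

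At step $a$, toss an independent fair coin $\xi_a$. For each $j$, let $w^a_j$ be the first set, in a fixed order, that attains the maximum defining $\omega^a_{j,\xi_a}$. Conditioned on $\xi_a=\xi$, the pair $(w^a,Z)$ has a request law to which Lemma~\ref{lem:group} applies. Let $\mathcal{G}_{a,\xi}$ be the resulting experiment for group $a$. Draw $g^a$, with fresh randomness, from the distribution of the cost vector in $\mathcal{G}_{a,\xi_a}$ given request $w^a$ and head array $Z$.

Let $\omega_{j,\xi}=\omega^{K+1}_{j,\xi}$ be the final values, and define
\begin{equation}\label{eq:gamma}
\gamma_j=\min\bigl(\omega_{j,1},\ \omega_{j,0}+y_i\bigr)\in\Gamma_i.
\end{equation}
The distribution of $\gamma$ given $Z$ is the cost kernel of the block.

Fix $\xi$. If $\xi_a=\xi$ and $g^a_j<\omega^a_{j,\xi}$, then a record decreases at step $a$. There are at most $2^{m-1}k$ records with $\ind{i\in T}=\xi$, and each decreases at most $2^m$ times. The coin $\xi_a$ is independent of $Z$ and of the earlier steps. By Lemma~\ref{lem:group}(c),
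$$
\sum_{a=1}^K\frac\tau2\left(\sum_j\E\,\Phi^a_j(\omega^a_{j,\xi})-\Bigl(\epsilon_\xi+\frac\eta3+o(1)\Bigr)k\right)\le\frac{4^mk}{2}.
$$
We have $\omega_{j,\xi}\le\omega^a_{j,\xi}$ and $4^m/(\tau K)\le\eta/3$. For large $q$ it follows that
\begin{equation}\label{eq:kappa}
\frac1K\sum_{a=1}^K\sum_j\E\,\Phi^a_j(\omega_{j,\xi})\le(\epsilon_\xi+\eta)k.
\end{equation}
By \eqref{eq:gamma} and $\gamma_j\le1$, every $x\in[0,1]$ satisfies
$$
\gamma_j\le x+y_i\ind{x<\omega_{j,1}}+\ind{x<\omega_{j,0}}.
$$
Let $x$ be the $j$-th cost of a uniformly chosen one of the $KL$ children, drawn afresh from its cost kernel given $Z$. Take expectations and sum over $j$. By \eqref{eq:kappa}, the mean cost of the block exceeds the average mean cost of the children by at most $y_i(\epsilon_1+\eta)+\eta$. This proves \eqref{eq:cost}.

\medskip\noindent\textit{The experiment.}
Now take any request law of level $i$. Draw $w$ from its distribution given $Z$, conditionally independently of the $K$ steps above. If $j$ is live, then by \eqref{eq:gamma} some group $a$ satisfies
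\begin{equation}\label{eq:assign}
w^a_j\setminus\{i\}=w_j,\qquad g^a_j+y_i\ind{i\notin w^a_j}\le\gamma_j.
\end{equation}
Assign $j$ to the first such group, and let $A_a$ be the set of columns assigned to group $a$. Let $V$ consist of $w$ and all the triples $(\xi_a,w^a,g^a)$. Then $H(V)=O(k)$, and $V$ determines the sets $A_a$.

For each $a$, apply Lemma~\ref{lem:lower} to $(Z,V,A_a)$, using independent randomness. It gives an array $Z^a$ such that:
\begin{itemize}
\item $(Z^a,V)$ has the same law as $(Z,V)$;
\item $Z^a$ agrees with $Z$ on $A_a$;
\item outside $A_a$, the prefix of $Z^a_j$ is smaller than that of $Z_j$, with $o(k)$ exceptions in expectation;
\item $H(Z^a_{[k]\setminus A_a}\mid Z,V)\ge b(k-\E|A_a|)-o(bk)$.
\end{itemize}
Independently for each $a$, run $\mathcal{G}_{a,\xi_a}$ conditioned on its request, head array, and cost vector being $(w^a,Z^a,g^a)$. By the first item, given $\xi_a$, group $a$ has exactly the law $\mathcal{G}_{a,\xi_a}$. So all conclusions of Lemma~\ref{lem:group} apply to it.

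Every column in $A_a$ is live for group $a$, by \eqref{eq:assign}. Take its champion to be that of group $a$. Call a column spoiled if it is spoiled in some group or is an exception in the third item for some $a$.

\medskip\noindent\textit{Order and types.}
In an unspoiled column $j\notin A_a$, every leaf of group $a$ has a prefix at most that of $Z^a_j$, and hence a head smaller than $Z_j$. For $j\in A_a$ we have $Z^a_j=Z_j$. Property (O) now follows from Lemma~\ref{lem:group}(a). Property (T$_i$) follows from (T$_{i-1}$) for the groups and \eqref{eq:assign}.

\medskip\noindent\textit{Freshness.}
Let $\Sigma$ consist of $V$ and the small variables of the groups. Let $R$ consist of the lists $R^a$ of the groups and the heads $Z^a_j$ for $j\notin A_a$. If $j\notin A_a$, all symbols of group $a$ in column $j$ are functions of $(\Sigma,R)$. If $j\in A_a$, they are functions of $(\Sigma,R,Z_j)$. In the latter case, $S\setminus[i]\ne w_j$ implies $S\setminus[i-1]\ne w^a_j$, so a symbol of such a type is again a function of $(\Sigma,R)$.

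The groups are conditionally independent given $(Z,V)$. Therefore
$$
H(R\mid Z)\ge\sum_a\Bigl(H(Z^a_{[k]\setminus A_a}\mid Z,V)+H(R^a\mid Z^a,\xi_a,w^a,g^a)\Bigr)\ge\E\ell-o(bk),
$$
which proves (F$_i$).

\medskip\noindent\textit{Uncertainty.}
Let $B$ be a random set of live columns, and let $B_a=B\cap A_a$. Write $M^a$ for the list $M$ of group $a$. Let $\Omega_a$ consist of $Z$, $V$, $Z^a$, and the outcomes of all the other groups. The chain rule gives
$$
H(Y_B\mid M,Z,B)\ge\sum_aH(Y_{B_a}\mid M^a,\Omega_a,B).
$$
Given $(\xi_a,w^a,Z^a,g^a)$, the variable $\Omega_a$ is independent of the outcome of group $a$. On an extension of the space we can thus write $\Omega_a$ as a function of $(\xi_a,w^a,Z^a,g^a,\zeta)$, where the seed $\zeta$ is independent of $\xi_a$ and group $a$ jointly. This is the functional representation lemma \cite[Appendix~B]{EK}. Since $w^a$, $g^a$, and $B$ are small,
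$$
H(Y_{B_a}\mid M^a,\Omega_a,B)\ge H(Y_{B_a}\mid M^a,Z^a,B_a,\xi_a,\zeta)-o(bk).
$$
For each value of $(\xi_a,\zeta)$, group $a$ has the law $\mathcal{G}_{a,\xi_a}$, and $B_a$ is a random set of its live columns. By Lemma~\ref{lem:group}(b), the right side is at least $(1-\frac{i}{2m})\beta\,\E|B_a|-o(bk)$. Summing over $a$ proves (U$_i$).
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The lower bound is \eqref{eq:known}, and $\Pi(\N)=\Pi$ by Lemma~\ref{lem:params}. For the upper bound, we show that the solution fixed above cannot exist when $q$ is large.

Apply Proposition~\ref{prop:block} to the block of level $m$, with every $w_j$ empty. By \eqref{eq:cost} and $\Pi\le m$,
$$
\frac1k\sum_j\E\gamma_j\le\Pi(\epsilon_1+\eta)+m\eta\le1-c.
$$
So the set $B$ of live unspoiled columns has $\E|B|\ge ck-o(k)$.

Let $j\in B$, and let $S$ be the type of its champion. By (T$_m$) we have $y([m]\setminus S)<1$. By \eqref{eq:dual}, the set $[m]\setminus S$ is not a transversal. Thus $S$ contains a member of $\Fam$, and so $S\in\Fam$. The symbol of the champion is therefore held by an actual source, and by (O) it is the maximum of column $j$.

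The list $M$ is everything that the receiver sees, so $H(Y_B\mid M,Z,B)=0$. On the other hand, (U$_m$) and \eqref{eq:rate} give
$$
H(Y_B\mid M,Z,B)\ge\frac\beta2\,\E|B|-o(bk)\ge\frac{c^2}{2}\,bk-o(bk).
$$
This is positive once $q$ exceeds a threshold that depends only on $m$ and $\delta$, a contradiction.
\end{proof}

\section{On the tightness of the two bounds}\label{sec:tight}

The first consequence is that knowing the min-cut never improves on the guarantee given by tree packing.

\begin{theorem}\label{th:any}
If $\N$ is a network and $\delta>0$, then there is a network $\N'$ with $h(\N')=h(\N)$ and $\Pi(\N')=\Pi(\N)$ such that, for all sufficiently large $q$,
$$
\Ccod{\N',f_q}\le(1+\delta)\,\Pi(\N).
$$
\end{theorem}

\begin{proof}
Identify the edges of $\N$ with $[m]$, and let $\Fam$ be the collection of cuts of $\N$. This is an upper family with $h(\Fam)=h(\N)$. A set of edges is a transversal exactly when its complement is not a cut, that is, when it contains a Steiner tree. Hence $\Pi(\Fam)=\Pi(\N)$. Now apply Lemma~\ref{lem:params} and Theorem~\ref{th:main}.
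\end{proof}

For $m\ge h\ge1$, let $\Fam_{m,h}$ be the family of subsets of $[m]$ of size at least $h$. This is the incidence pattern behind combination networks \cite{NY}. Its transversals are the sets of size at least $m-h+1$, so
\begin{equation}\label{eq:thr}
h(\Fam_{m,h})=h,\qquad\Pi(\Fam_{m,h})=\frac{m}{m-h+1}.
\end{equation}

\begin{theorem}\label{th:one}
For every integer $h\ge1$,
$$
\inf_{\N\,:\,h(\N)=h}\ \limsup_{q\to\infty}\ \Ccod{\N,f_q}=1.
$$
\end{theorem}

\begin{proof}
One Steiner tree achieves rate $1$ in any network. For the reverse inequality, apply Theorem~\ref{th:main} to $\Fam_{m,h}$, use \eqref{eq:thr}, and let $m\to\infty$ and $\delta\to0$.
\end{proof}

By contrast, the sum over a finite field has computing capacity $h$ in every network with min-cut $h$ \cite[Theorem~3.2]{AFKZ}.

\begin{theorem}\label{th:gap}
There are networks $\N$ with arbitrarily large numbers $s$ of sources such that, for all $q$ sufficiently large in terms of $\N$,
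$$
\Ccod{\N,f_q}=O\!\left(\frac{1}{\sqrt{\log s}}\right)\cdot h(\N).
$$
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:main} to $\Fam_{2h,h}$ with $\delta=1$. By \eqref{eq:thr}, the min-cut is $h$ and the computing capacity is at most $4$. The number of sources is at most $(2KL)^{2h}=2^{O(h^2)}$.
\end{proof}

Theorem~4.5 and Corollary~4.6 of \cite{AFKZ} compare the capacity with the min-cut for $\lambda$-bounded functions and for the maximum, assuming that all non-receiver nodes are sources. Theorem~\ref{th:gap} shows that without this assumption both fail by an unbounded factor.

\begin{remark}\label{rem:later}
The later cut-set bounds have the same gap. The bound of \cite{HTYG} minimizes, over cuts $C$, the ratio of $|C|$ to the base-$q$ logarithm of a number of equivalence classes. For the maximum there are at most $q$ classes. The bound of \cite{GYYL} splits $C$ into $d$ disjoint cuts and counts $d$-tuples of classes. For the maximum, at most $(v+1)^d-v^d$ tuples are counted for the function value $v$, and hence at most $q^d$ in all. Since $|C|\ge d\,h(\N)$, both bounds are at least $h(\N)$.
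\end{remark}

\section{An example network}\label{sec:example}

Let $\N=\N(\Fam_{3,2},K,L)$. Every source is attached to at least two of the three levels, and the min-cut is $2$.

The sum modulo $q$ can be computed at rate $2$. Let $v_1=(1,0)$, $v_2=(0,1)$, and $v_3=(1,1)$. Any two of these vectors form a basis of $\mathbb{Z}_q^2$. Each source picks two levels in its type, expands its pair of symbols in the corresponding basis, and sends each coefficient on the edge of that level. It sends $0$ on any third edge. Collectors and hubs add their inputs. The receiver multiplies the total arriving at level $i$ by $v_i$ and adds the three results.

The maximum can be computed at rate $3/2$. Use the transversals $\{1,2\}$, $\{1,3\}$, and $\{2,3\}$ for one column each, so that no edge carries more than two symbols.

The dual weights in \eqref{eq:dual} are $y_1=y_2=y_3=1/2$. At rate $k/n$, the construction of Section~\ref{sec:main} has mean cost at most about $3n/(2k)$. When this is below $1$, some champion avoids at most one level and is an actual source. Thus, for suitable $K$ and $L$ and large $q$,
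$$
\frac32\le\Ccod{\N,f_q}\le\frac32\,(1+\delta).
$$

\section{Conclusions}\label{sec:concl}

The finite-field sum and the maximum have the same footprint sizes, the same min-cut bound, and the same tree packing bound. The sum attains the min-cut in every network. We have shown that in the worst case the maximum attains only the packing number, however large the min-cut is. By reversing the order of the alphabet, the same holds for the minimum.

Two questions remain open. The first is whether the gap is unbounded for a fixed alphabet, and in particular for the Boolean OR. For fixed $q$ it is $O(\log s)$ by \cite[Theorem~3.7]{AFKZ}, and our proof needs long heads. The second is the true order of the gap for large alphabets, since we do not claim that $\sqrt{\log s}$ is optimal.

\section{Appendix}

The first two lemmas concern Steps 1--3 in the proof of Lemma~\ref{lem:group} and use the notation introduced there. The first says that the hub reveals little about child $t$, even though this child differs from the others in row $p$.

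\begin{lemma}\label{lem:mask}
$I(X;W\mid M_t,Z,w,t,p,u)\le(2n\log q)/D$.
\end{lemma}

\begin{proof}
Fix $t$. For $p\in P$, define a channel whose input is a vector $x$, a request $w$, and a list $z$ of $p$ rows. The channel runs the other children independently, each conditioned on request $w$ and on first rows $z$. It outputs their lists $M_{t'}$ and the vector that the hub sends when collector $t$ supplies $x$.

Run the experiment of child $t$ once, and let $\Lambda=(M_t,Z,w)$. For every $p\in P$, draw $u_p$ as in Step 2. Let $W'_p$ be the output of the channel on $(X,w,(Z[<p],u_p))$, and let $W_p$ be its output on $(X,w,Z[\le p])$. All these draws use independent randomness. The quantity to be bounded is the average of $I(X;W'_p\mid\Lambda,u_p)$ over $t$ and $p$.

Divide $P$ into runs of $D$ consecutive positions. Let $W_{<p}$ list the variables $W_{p'}$ with $p'<p$ in the run of $p$. Define
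$$
\lambda_{t,p}=I(X;W_p\mid\Lambda),\qquad d_{t,p}=I(X;W_p\mid W_{<p},w,Z[\le p]).
$$

We first bound $\lambda_{t,p}$ for a fixed $p$. Draw $G=(w,Z[\le p])$ from the request law, and run all $L$ children independently given $G$. Let $X_t$ and $Z^t$ be the collector vector and head array of child $t$. Let $Q$ be the vector sent by the hub, and let $\mathbf{M}=(M_1,\dots,M_L)$. For every $t$, this reproduces the joint law of child $t$ and $W_p$. The other children are independent of child $t$ given $G$, so
$$
\lambda_{t,p}=I(X_t;Q\mid\mathbf{M},Z^t,w)\le I(X_t,Z^t;Q\mid\mathbf{M},G).
$$
The pairs $(X_t,Z^t)$ remain independent given $(\mathbf{M},G)$. Hence
\begin{equation}\label{eq:lambda}
\sum_{t=1}^L\lambda_{t,p}\le H(Q)\le n\log q.
\end{equation}

Next, $d_{t,p}$ is the decrease in the conditional entropy of $X$ when $W_p$ is added to the conditioning. Along a run the conditioning only grows. So for each $t$ and each run,
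\begin{equation}\label{eq:d}
\sum_{p\ \mathrm{in\ the\ run}}d_{t,p}\le H(X)\le n\log q.
\end{equation}

We use the following fact. Suppose that $N$ is the output of a channel with input $(X,C)$, that $C$ is a function of $C'$, and that the randomness of the channel is independent of $(X,C')$. Then $I(X;N\mid C')\le I(X;N\mid C)$, because $H(N\mid X,C')=H(N\mid X,C)$. With the sums below ranging over the earlier positions in the run of $p$, the chain rule and this fact give
\begin{align*}
I(X;W'_p\mid\Lambda,u_p)
&\le\sum_{p'}I(X;W_{p'}\mid\Lambda,u_p,W_{<p'})+I(X;W'_p\mid\Lambda,u_p,W_{<p})\\
&\le\sum_{p'}\lambda_{t,p'}+I(X;W'_p\mid W_{<p},w,Z[<p],u_p).
\end{align*}
The list $W_{<p}$ depends on child $t$ only through $(X,w,Z[<p])$. By the definition of $u_p$, the tuples
$$
(X,w,Z[<p],W_{<p},u_p,W'_p)\quad\mbox{and}\quad(X,w,Z[<p],W_{<p},Z[p],W_p)
$$
therefore have the same law. So the last mutual information above equals $d_{t,p}$. By \eqref{eq:lambda} and \eqref{eq:d}, the average over $t$ and $p$ is at most $(D/L+1/D)\,n\log q$. Since $L=D^2$, the lemma follows.
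\end{proof}

\begin{lemma}\label{lem:win}
For each fixed child $t$,
$$
\sum_{j=1}^k\Pr(\pi_j<\tau)\le\frac{I(Z;X)}{(1-c)\,b}+o(k).
$$
\end{lemma}

\begin{proof}
Let $\theta_{p,j}=\Pr(Z_j[p]=1\mid X,w,Z[<p])$, and let $\mathcal{H}$ be the binary entropy function. Then
$$
\pi_j=\frac1{|P|}\sum_{p\in P}Z_j[p]\,(1-\theta_{p,j}).
$$
Define also
$$
v_j=\frac1{|P|}\sum_{p\in P}\theta_{p,j}(1-\theta_{p,j}),\qquad
\bar H_j=\frac1{|P|}\sum_{p\in P}\mathcal{H}(\theta_{p,j}).
$$
By subadditivity and the chain rule,
$$
|P|\sum_j\E\bar H_j\ge\sum_{p\in P}H(Z[p]\mid X,w,Z[<p])\ge|P|k-I(Z;X)-H(w).
$$
Since $|P|=b-o(b)$, this gives
\begin{equation}\label{eq:Hbar}
\sum_j\E(1-\bar H_j)\le\frac{I(Z;X)}{b}+o(k).
\end{equation}
As $p$ increases, the terms $(Z_j[p]-\theta_{p,j})(1-\theta_{p,j})$ are martingale differences bounded by $1$. Hence $\E(\pi_j-v_j)^2\le1/|P|$.

The standard bound $\mathcal{H}(\theta)\le2\sqrt{\theta(1-\theta)}$ and concavity give
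$$
\bar H_j\le2\sqrt{v_j}\le2\sqrt{\pi_j}+2\sqrt{|\pi_j-v_j|}.
$$
Because $2\sqrt\tau=c$ and $\bar H_j\le1$, it follows that
$$
(1-c)\,\ind{\pi_j<\tau}\le1-\bar H_j+2\sqrt{|\pi_j-v_j|}.
$$
The last term has expectation at most $2|P|^{-1/4}=o(1)$. Take expectations, sum over $j$, and use \eqref{eq:Hbar}.
\end{proof}

The final lemma lowers almost all heads in a prescribed set of columns without changing the distribution of the array.

\begin{lemma}\label{lem:lower}
Let $Z$ be a uniform array of $k$ heads, let $V$ be jointly distributed with $Z$ with $H(V)=O(k)$, and let $A\subseteq[k]$ be a function of $V$. From $(Z,V)$ and fresh randomness one can generate an array $Z^*$ such that:
\begin{itemize}
\item[(i)] $(Z^*,V)$ has the same law as $(Z,V)$;
\item[(ii)] $Z^*_j=Z_j$ for $j\in A$;
\item[(iii)] the expected number of $j\notin A$ for which the prefix of $Z^*_j$ is not smaller than that of $Z_j$ is $o(k)$;
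\item[(iv)] $H(Z^*_{[k]\setminus A}\mid Z,V)\ge b(k-\E|A|)-o(bk)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z'$ be a uniform array, let $V'$ be any variable, and let $J$ be a set of bit locations determined by $V'$. To \textit{redraw} $J$ given $V'$ is to replace these bits by a fresh sample from their distribution given $V'$ and all other bits of $Z'$. The old and new contents of $J$ are conditionally independent and identically distributed. In particular, the joint law of the array and $V'$ is unchanged. We have $H(Z'\mid V')\ge bk-H(V')$, and the bits outside $J$ account for at most $bk-\E|J|$ of this entropy. Hence
\begin{equation}\label{eq:redraw}
H(\mbox{bits in }J\mid\mbox{bits outside }J,\ V')\ge\E|J|-H(V').
\end{equation}

Starting from $Z$, first redraw, given $V$, all bits after the prefix in the columns outside $A$. These bits will not change again. Since $r^2=o(b)$, inequality \eqref{eq:redraw} gives (iv).

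Now view each prefix as $r$ digits of $r$ bits. Process the digits in $r$ rounds, from the least significant to the most significant. Maintain a set $U$ of columns, initially $[k]\setminus A$. In each round, redraw the current digit in all columns of $U$ jointly, given $V'=(V,U)$. Then remove from $U$ every column whose digit decreased. Let $Z^*$ be the final array.

Every round preserves the joint law of the array and $V$, and no round changes a column in $A$. This gives (i) and (ii). When a column leaves $U$, its current digit is below the original one and its more significant digits are unchanged. Its final prefix is therefore smaller than its original prefix. It remains to bound the final size of $U$.

If a distribution on $r$-bit strings has largest probability $\alpha$, then its entropy $H$ is at most $1+(1-\alpha)r$. Two independent samples thus agree with probability at most $\alpha\le(r-H+1)/r$. Apply this to the conditional distribution of each redrawn digit. By \eqref{eq:redraw}, subadditivity, and $H(V')\le H(V)+k$, the expected number of columns of $U$ whose digit stays the same in a round is at most
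$$
\Delta=\frac{H(V)+2k}{r}=o(k).
$$
By symmetry, increases and decreases are equally likely. So one round replaces $\E|U|$ by at most $(\E|U|+\Delta)/2$. After $r$ rounds, $\E|U|\le2^{-r}k+\Delta=o(k)$, which proves (iii).
\end{proof}

\end{document}
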